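# Implicitization of rational maps in polynomial time, and the size of representation matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of the usual implicitization methods is governed by the degree or the Newton polytope of the parametrization. In the presence of base points, this cost can be exponentially larger than the degree of the image. We show that in characteristic zero only the degree of the image matters. If a rational map is evaluated with $L$ operations and its image is a hypersurface of degree $D$, then its implicit equation can be evaluated with $(LD)^{O(1)}$ operations. Over $\mathbb Q$, such a program is found in randomized polynomial time. The exponent does not depend on the dimension, nothing is assumed on the base locus or the fibers, and there is no extraneous factor.

We then determine, up to a polynomial, the least size of a linear representation matrix of a hypersurface: it is the determinantal complexity of its equation. It follows that every parametrized variety has such a matrix of quasi-polynomial size. Polynomial size is always possible for parametrized hypersurfaces if and only if $\mathrm{VP}=\mathrm{VBP}$. The same holds for determinantal formulas for sparse discriminants.

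## Introduction

Let $k$ be a field of characteristic zero and $f:\mathbb A^m\dashrightarrow\mathbb A^r$ a rational map. Let $X\subsetneq\mathbb P^r$ be its closed image, of dimension $n\ge1$ and degree $D$. When $X$ is a hypersurface, the implicitization problem asks for its equation $H$. A second form of the problem asks for a *representation matrix*, whose rank drops exactly on $X$.

Busé and Jouanolou [BJ03] and Busé and Chardin [BC05] built representation matrices from linear syzygies, using approximation complexes. Botbol [Bot11] extended the method to toric compactifications and applied it to sparse discriminants. For maps to projective space, these results require a finite base locus that is locally an almost complete intersection. Extraneous factors occur unless it is locally a complete intersection. Chen and Wang [CW26] have recently removed the local hypothesis for surfaces.

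The sizes of these matrices are bounded in terms of the parametrization. For instance, forms of degree $d$ on $\mathbb P^n$ without base points give $\binom{nd}{n}$ rows. Geometric resolution algorithms [GHMMP98, JKSS04] are instead polynomial in the degrees of the intermediate varieties of a polynomial system. These can also be exponential when $D$ is small (Example 6.2). Bounds in terms of the degree of the output are known in special cases, notably for sparse resultants [JS18].

Without a bound on $D$ the problem is hard. Deciding whether $H(0)=0$ is NP-hard [Kay09], and has only recently been placed in the counting hierarchy [AGOS26]. Our first result says that the degree of the image is the only source of this difficulty.

**Theorem A.** *Let $f$ be given by a straight-line program of length $L$, and assume that $X$ is a hypersurface.*

1. *Its equation $H$ has a division-free program of length $O(L^2D^{10})$.*
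2. *Let $k=\mathbb Q$, and take $H$ with coprime integer coefficients. There is a randomized algorithm, with input $f$ alone, that does the following with probability at least $3/4$.*
   - *In $(LD)^{O(1)}$ bit operations, it finds $D$ and a division-free program for a nonzero integer multiple of $H$.*
   - *In $(LDTh)^{O(1)}$ bit operations, it lists the terms of $\pm H$. Here $T$ is the number of terms and $h$ is the largest bit length of a coefficient.*

All implied constants in this paper are absolute. In higher codimension, the same result holds for the Chow form (Corollary 4.1).

For matrices, write $\rho(X)$ for the least number of rows of a representation matrix with linear entries. Write $\operatorname{dc}(F)$ for the least size of a square matrix of affine linear polynomials with determinant $F$.

**Theorem B.**

1. *If $X\subset\mathbb P^r$ is any hypersurface, defined by an irreducible form $F$, then*
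$$\rho(X)\le (r+\operatorname{dc}F)^{O(1)}\qquad\text{and}\qquad \operatorname{dc}F\le (r+\rho(X))^{O(1)}.$$
2. *If $X$, of any codimension, is parametrized by a program of length $L$, then it has a linear representation matrix with $(LD)^{O(\log 2D)}$ rows and corank one at every point of $X$. For a hypersurface, the cokernel sheaf is $\mathcal O_X(D-1)$, and the gcd of the maximal minors is exactly the homogeneous implicit equation.*

Whether the logarithm can be removed turns out to be a basic question of algebraic complexity.

**Theorem C.** *The following statements are equivalent.*

- (a) $\mathrm{VP}=\mathrm{VBP}$ *over $k$.*
- (b) $\rho(X)\le(LD)^{O(1)}$ *for all parametrized hypersurfaces.*
- (c) $\rho(X)\le(rD)^{O(1)}$ *for all images of closed embeddings $\mathbb A^{r-1}\to\mathbb A^r$ given by polynomials of degree at most two with at most three terms.*
- (d) *The determinantal complexity of every sparse discriminant $\Delta_A$ is bounded by a polynomial in its degree and the bit size of $A$.*

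The proof of Theorem A adapts Kaltofen's method of recovering a factor from a power series root [Kal85, Kal89], together with Strassen's removal of divisions [Str73]. The point is that a single branch of $X$ is enough. No multiple of $H$ and no fiber of $f$ is ever computed.

Theorem B rests on replacing the homogenizing variable by a generic polynomial $\ell(\lambda)$, which vanishes at no point of $\mathbb P^r$. The differential equation we use for its powers is classical. The syzygies of the coefficients of these powers are studied in [RSWY26].

### Organization

Section 1 fixes the setting. Section 2 expresses $H$ as a quotient of two determinants whose sizes depend only on $D$. Section 3 constructs the representation matrices, and Section 4 gives the algorithm. Section 5 treats sparse discriminants and proves Theorem C. We end with examples and final remarks.

## 1. General setting

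**Definition 1.1.** A *program* is a sequence of nodes, some of which are marked as outputs. Each node is a variable, a constant, or the sum, difference, product or quotient of two earlier nodes. Division by the zero function is forbidden. The *length* counts all variables, nodes and outputs, so $m,r\le L$. In statements on bit complexity, the only constant allowed is $1$.

An integer of $h$ bits costs $O(h)$ nodes. Thus dense and sparse inputs are special cases of programs.

**Definition 1.2.** A *linear representation matrix* of $X$ is a matrix of linear forms in $k[x_0,\dots,x_r]$, with $N$ rows, whose rank at $p\in\mathbb P^r(\bar k)$ is less than $N$ if and only if $p\in X$.

We use the following known results.

**Proposition 1.3.**

1. [Ber84] *The $q\times q$ determinant has an explicit division-free program of length $O(q^4)$.*
2. [MV97] *If $\operatorname{dc}F=q$, then $F=u^t(I-B)^{-1}v$. Here $u,v$ are constant vectors and $B$ is a strictly triangular matrix of affine linear polynomials, of size $O(q^3)$.*
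3. [VSBR83, Val79] *If $F$ has degree $D\ge1$ and a division-free program of length $L$, then $\operatorname{dc}F\le(LD)^{O(\log 2D)}$.*
4. [ST21] *If $F$ divides a nonzero polynomial $G$ in $r$ variables, then $\operatorname{dc}F\le(r+\operatorname{dc}G)^{O(1)}$.*

Item 4 is stated in [ST21] for branching programs, whose size is polynomially equivalent to $\operatorname{dc}$ by [Val79, MV97].

We use the equality $\mathrm{VP}=\mathrm{VBP}$ in its standard equivalent form: the bound in item 3 can be replaced by $(LD)^{O(1)}$.

**Lemma 1.4** (cf. [Str73]). *Substitute power series in $k[x][[s]]$ for the variables of a program of length $L$. Assume that their constant terms form a point of $k^m$ at which the program does not divide by zero. Then, for $E\ge1$, the coefficients of the outputs up to order $E$ are obtained from those of the inputs in $O(LE^2)$ operations. The only divisions are by nonzero constants.*

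*Proof.* Run the program modulo $s^{E+1}$. Each node has its constant term in $k$, and each operation costs $O(E^2)$. A quotient is computed recursively, dividing only by the constant term of the denominator. ∎

In particular, the substitution $x\mapsto sx$ gives the homogeneous components of a polynomial with a division-free program, and hence its homogenization.

## 2. The implicit equation

In this section $r=n+1$. The Jacobian matrix of $f$ has rank $n$. After renumbering, write $f=(f_1,\dots,f_n,f_0)$, with target coordinates $(x_1,\dots,x_n,z)$, in such a way that
$$\delta=\det(\partial f_i/\partial t_j)_{1\le i,j\le n}\neq0 .$$
The functions $f_1,\dots,f_n$ are algebraically independent, so $H$ involves $z$. Hence $H_z=\partial H/\partial z$ is not a multiple of $H$, and $H_z\circ f\ne0$. We can therefore choose $t^0\in k^m$ such that
$$\text{the program is defined at }t^0,\qquad \delta(t^0)\ne0,\qquad H_z(f(t^0))\ne0. \tag{1}$$

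Fix $t_j=t_j^0$ for $j>n$. Translate the source and the target so that $t^0=0$ and $f(0)=0$, and scale $H$ so that $H_z(0)=1$.

The map $f'=(f_1,\dots,f_n)$ has a formal inverse $\tau\in k[[x]]^n$. The series $g=f_0\circ\tau$ satisfies $H(x,g(x))=0$. Write
$$g^b=\sum_{j\ge0}g_{b,j},$$
where $g_{b,j}\in k[x]$ is a form of degree $j$, and set $g_{b,j}=0$ for $j<0$.

**Lemma 2.1.** *For $e\ge1$, the forms $g_{b,j}$ with $b\le e$ and $j\le e^2$ are computed by a program of length $O(L^2e^6)$ that divides only by nonzero constants.*

*Proof.* Let $J$ be the Jacobian matrix of $f'$ at $0$. Set $\tau_0=0$ and
$$\tau_{j+1}=\tau_j+J^{-1}\bigl(sx-f'(\tau_j)\bigr).$$
Suppose that $\tau_j\equiv\tau(sx)$ modulo $s^{j+1}$. Both series are divisible by $s$, so
$$f'(\tau_j)-sx\equiv J(\tau_j-\tau(sx))\pmod{s^{j+2}}.$$
Thus $\tau_{j+1}\equiv\tau(sx)$ modulo $s^{j+2}$.

Perform $e^2$ steps modulo $s^{e^2+1}$, apply $f_0$, and take the first $e$ powers. Each step is a program of length $O(L^2)$, so the bound follows from Lemma 1.4. ∎

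**Definition 2.2.** Let $M_e$ be the matrix with rows indexed by $0\le j\le e^2$, columns indexed by the pairs $(a,b)\in\mathbb N^2$ with $a+b\le e$, and entries $g_{b,j-a}$.

**Theorem 2.3.** *Set $q=\binom{D+2}{2}$. The $q-1$ columns of $M_D$ other than $(0,1)$ are linearly independent over $k(x)$. Choose $q-1$ rows on which these columns have a nonzero minor $\Delta(x)$. Let $N(x,z)$ be the $q\times q$ matrix formed by these rows of $M_D$ and the row $(z^b)_{(a,b)}$. Then*
$$\det N(x,z)=\pm\,\Delta(x)\,H(x,z).$$

*Proof.* Set $K=k(x)$. Write $H=\sum h_{a,b}(x)z^b$, with $h_{a,b}$ a form of degree $a$, and consider
$$\widetilde H=H(sx,z)=\sum h_{a,b}(x)\,s^az^b\in K[s,z].$$
It has total degree $D$ in $(s,z)$, and $h_{0,1}=1$.

We first check that $\widetilde H$ is irreducible. The substitution $x\mapsto sx$ is an automorphism of $k[x,z,s^{\pm1}]$, so $\widetilde H$ is prime in that ring. It involves $z$, so it stays prime in the localization $K[z,s^{\pm1}]$. It is not divisible by $s$, since $h_{0,1}=1$. Hence it is irreducible in $K[s,z]$.

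The kernel of $M_D$ is the space of polynomials $P\in K[s,z]$ of degree at most $D$ such that
$$P(s,g(sx))\equiv0\pmod{s^{D^2+1}}.$$
It contains $\widetilde H$. For any $P$ in this kernel, the substitution $z\mapsto g(sx)$ gives a surjection
$$K[s,z]/(P,\widetilde H)\longrightarrow K[s]/(s^{D^2+1}).$$
If $\widetilde H$ did not divide $P$, the left side would have dimension at most $D^2$, by Bézout's theorem. This is impossible. So the kernel is the line spanned by $(h_{a,b})$.

As $h_{0,1}=1$, the other columns are independent. The cofactors of the last row of $N$ form a vector in the kernel of the chosen rows, and its $(0,1)$ entry is $\pm\Delta$. This vector is therefore $\pm\Delta\cdot(h_{a,b})$. Expanding $\det N$ along the last row gives the formula. ∎

*Proof of Theorem A(1).* By Lemma 2.1 and Proposition 1.3(1), the quotient $\det N/\Delta$ has a program of length $O(L^2D^6+D^8)$. Its only division by a nonconstant polynomial is the last one.

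Choose $c\in k^n$ with $\Delta(c)\ne0$. Substitute $(c+s(x-c),\,sz)$ for $(x,z)$, and apply Lemma 1.4 with $E=D$. The sum of the resulting coefficients is the Taylor polynomial of order $D$ of $\pm H$ at $(c,0)$, which is $\pm H$ itself. Divisions by constants are multiplications by their inverses. Undoing the translation gives a division-free program of length $O(L^2D^{10})$. ∎

## 3. The representation matrix

Homogenizing an affine determinantal formula with a variable $x_0$ makes the rank drop, in general, on the whole hyperplane $x_0=0$. The following construction avoids this.

**Proposition 3.1.** *Let $F_1,\dots,F_c$ be forms of degree $D$, defining a subscheme $Z\subset\mathbb P^r$. Assume that*
$$(F_1,\dots,F_c)^t=A_D\cdots A_1,$$
*where $A_i$ is a $w_i\times w_{i-1}$ matrix of linear forms, $w_0=1$ and $w_D=c$. Then there is a matrix of linear forms with*
$$\sum_{i=0}^{D-1}w_i\bigl(r(D-1-i)+1\bigr)$$
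*rows whose cokernel sheaf is $\mathcal O_Z(D-1)$.*

*Proof.* Let $\lambda$ be a new variable and $\ell=x_0+x_1\lambda+\dots+x_r\lambda^r$. Let $V$ be the $k$-vector space of tuples $(Y_0,\dots,Y_{D-1})$, where $Y_i\in k[\lambda]^{w_i}$ has degree at most $r(D-1-i)$. Consider the equations
$$\ell\,\frac{dY_0}{d\lambda}=(D-1)\,\frac{d\ell}{d\lambda}\,Y_0, \tag{2}$$
$$\ell\,Y_i=A_iY_{i-1}\qquad(1\le i\le D-1), \tag{3}$$
$$A_DY_{D-1}=0. \tag{4}$$
Their coefficients in $\lambda$ are bilinear in $x$ and $Y$. So (2) and (3) define a map $\Phi':V\otimes\mathcal O\to W\otimes\mathcal O(1)$, for a finite-dimensional space $W$. Equation (4) defines a map $\Phi'':V\otimes\mathcal O\to\mathcal O(1)^c$.

At every point of $\mathbb P^r(\bar k)$, the polynomial $\ell$ is nonzero. Equation (2) says that $Y_0/\ell^{D-1}$ has derivative zero, hence is constant. Equations (3) then determine the other $Y_i$. So at every point, the kernel of $\Phi'$ is the line spanned by
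$$Y(x)=\bigl(\ell^{D-1},\ \ell^{D-2}A_1,\ \dots,\ A_{D-1}\cdots A_1\bigr).$$

The coordinates of $Y(x)$ are forms of degree $D-1$ without common zeros. Thus $\Phi'$ has constant rank, and its kernel is the subbundle $\mathcal O(1-D)$. Dually, evaluation at $Y(x)$ identifies the cokernel of the transpose of $\Phi'$ with $\mathcal O(D-1)$.

Since $\Phi''(Y(x))=(F_1,\dots,F_c)^t$, the transpose of $\Phi''$ has image $\mathcal I_Z(D-1)$ in this cokernel. The transpose of $(\Phi',\Phi'')$ is the required matrix. ∎

**Corollary 3.2.** *Let $F_1,\dots,F_c$ be nonzero forms of degree $D$ with $\operatorname{dc}F_i\le q$. Then $\mathcal O_Z(D-1)$ is the cokernel of a matrix of linear forms with $O(c\,rD^2q^3)$ rows.*

*Proof.* Write $F_i=u^t(I-B)^{-1}v$ as in Proposition 1.3(2). Split $B=B_0+B_1$ into its constant and linear parts, and set $R=(I-B_0)^{-1}$. Taking the component of degree $D$ gives
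$$F_i=u^tR(B_1R)^Dv.$$
This is a product of $D$ matrices of linear forms, of sizes $O(q^3)$. Stack the first factors of these $c$ products, and place the later factors in diagonal blocks. Then apply Proposition 3.1. ∎

*Proof of Theorem B.* (1) Since $D\le\operatorname{dc}F$, the first inequality follows from Corollary 3.2. Conversely, a nonzero maximal minor of a representation matrix vanishes on $X$, so it is divisible by $F$. Proposition 1.3(4) gives the second inequality.

(2) Let $X$ be a hypersurface, with homogeneous equation $F$. By Theorem A(1), Lemma 1.4 and Proposition 1.3(3),
$$\operatorname{dc}F\le(LD)^{O(\log 2D)}. \tag{5}$$
Corollary 3.2 gives a matrix with cokernel $\mathcal O_X(D-1)$. Its maximal minors generate the Fitting ideal sheaf $\mathcal I_X$ of this cokernel, so their gcd is $F$.

In higher codimension, a general linear projection to $\mathbb P^{n+1}$ maps $X$ birationally onto a hypersurface of degree $D$. This hypersurface is parametrized by a program of length $O(L^2)$. Pulling back its equation gives a form of degree $D$ that vanishes on $X$ and satisfies (5).

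Given $p\notin X$, this form does not vanish at $p$ for a general projection. Indeed, a general center, of dimension $r-n-2$, misses the join of $p$ and $X$, of dimension $n+1$. We can therefore choose such forms successively over the infinite field $k$, each lowering the dimension of the common zero set outside $X$. After $r+1$ steps the common zero set is $X$. Apply Corollary 3.2 to these forms. ∎

**Remark 3.3.** On $X$, the row vector $Y(x)^t$ annihilates the matrix. After substituting $f$ for $x$, each column is therefore a linear syzygy of the parametrization. These are matrices of moving hyperplanes, in which the coordinates of $Y\circ f$ replace the monomials of a fixed degree.

## 4. The algorithmic approach

Let $k=\mathbb Q$. Whether a program computes the zero function can be tested with error probability $2^{-j}$, in time polynomial in $j$ and its length [Sch80, IM83]. One computes a numerator and evaluates it at a random point modulo a random prime.

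A maximal nonsingular submatrix of a matrix of programs is then found with polynomially many tests. One enlarges a nonsingular submatrix by a row and a column until this is no longer possible.

We also use Schwartz's lemma: a nonzero polynomial of degree $d$ vanishes at a random point of $\{1,\dots,S\}^m$ with probability at most $d/S$. Below, the $j$-th zero test or choice of a point is given failure probability at most $2^{-j}/10$. Together they fail with probability at most $1/10$.

*Proof of Theorem A(2).* We proceed in three steps.

**Step 1: the point $t^0$.** Differentiate the program and find a nonzero minor $\delta$. The map $f$ can be written with a common denominator in degree $2^{O(L)}$, so Bézout's theorem gives $D\le2^{O(L^2)}$. The points that violate (1) therefore lie on a hypersurface of degree $2^{O(L^2)}$. A random integer point with $O(L^2)$ bits per coordinate satisfies (1) with the required probability. This choice does not require knowing $H$.

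**Step 2: the degree and the program.** For $e=1,2,\dots$, do the following.

1. Build $M_e$ by Lemma 2.1, computing $J^{-1}$ by Cramer's rule. If the columns other than $(0,1)$ are dependent, pass to the next $e$.
2. Select rows and form $N$ and $\Delta$ as in Theorem 2.3. Choose a random integer point $c$, so that $\Delta(c)\ne0$.
3. Build a program for the Taylor polynomial $G_e$ of order $e$ of $\det N/\Delta$ at $(c,0)$.
4. Stop if $G_e\ne0$ and $G_e\circ f=0$.

Since $\deg G_e\le e$, the last test fails for $e<D$. By Theorem 2.3, it succeeds for $e=D$. Constants are kept as subprograms and never expanded, so the total cost is $(LD)^{O(1)}$.

The program for $G_D$ divides only by nonzero constants. Undo the translation, and replace each node by a numerator in $\mathbb Z[x,z]$ and a nonzero denominator in $\mathbb Z$. The last numerator is $G=\kappa H$, and $\kappa$ is a nonzero integer by Gauss's lemma. It has a division-free program of length $L'=(LD)^{O(1)}$.

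**Step 3: the terms.** This is a standard sparse interpolation, in the spirit of [KS01]. Rename the variables $x_1,\dots,x_r$. For $B=2,4,8,\dots$, set $W=100B^2$. Choose a random $w\in\{1,\dots,W\}^r$ and a random prime $p$ of $2L'+2B+20$ bits. In $\mathbb F_p[s]/(s^{DW+1})$, evaluate $G$ and all the $x_i\,\partial G/\partial x_i$ at $(s^{w_1},\dots,s^{w_r})$.

Suppose that $B\ge\max(T,h)$. The numbers $w\cdot\alpha$, for $\alpha$ in the support of $H$, are distinct except with probability $T^2/(2W)$. Also $|\kappa|\le2^{2^{L'}}$, so $\kappa$ has at most $2^{L'}$ prime factors. Hence, with probability at least $9/10$, these numbers are distinct and $p\nmid\kappa$.

In that case each term $h_\alpha x^\alpha$ of $H$ contributes the coefficients $\kappa h_\alpha$ and $\alpha_i\kappa h_\alpha$ in degree $w\cdot\alpha$. The first is nonzero modulo $p$, and their ratios give $\alpha$, because $p>D$. We also obtain the ratios $h_\alpha/h_{\alpha'}$ modulo $p$. Since $p>2^{2B+1}$, rational reconstruction recovers them, and so gives $\pm H$.

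For each $B$, discard the attempt if it gives more than $B$ terms or if the reconstruction fails. Accept a candidate only if it is nonzero, has degree at most $D$, and vanishes on $f$. An accepted candidate is a scalar multiple of $H$. Each attempt costs $(LDB)^{O(1)}$, and the total failure probability is at most $1/5$. ∎

**Corollary 4.1.** *Let $X$ have any codimension. Its Chow form has a division-free program of length $(LD)^{O(1)}$. Over $\mathbb Q$, one can find $n$, $D$ and such a program, up to a scalar, in randomized time $(LD)^{O(1)}$. Membership of a rational point in $X$ can be decided in randomized time polynomial in $L$, $D$ and the bit size of the point.*

*Proof.* The number $n$ is the rank of the Jacobian matrix. Consider the tuples of $n+1$ linear forms $\sum_ju_{ij}x_j$ with a common zero on $X$. They form an irreducible hypersurface of degree $(n+1)D$, defined by the Chow form [GKZ94, Ch. 3]. It is parametrized by taking the $u_{ij}$ with $j\ge1$ as new parameters and setting
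$$u_{i0}=-\sum_{j\ge1}u_{ij}f_j(t).$$
This program has length $O(L^2)$, so Theorem A applies.

Finally, $p\in X$ if and only if the Chow form vanishes on all tuples of hyperplanes through $p$. This is one zero test. ∎

## 5. Applications to sparse discriminants

Let $A=\{a_1,\dots,a_N\}\subset\mathbb Z^d$ have bit size $\sigma$. Let $\nabla_A$ be the closure of the set of coefficient vectors $c$ for which $\sum c_it^{a_i}$ has a singular zero in the torus. When $\nabla_A$ is a hypersurface, its equation is the sparse discriminant $\Delta_A$ [GKZ94, Ch. 9].

**Corollary 5.1.** *Assume that $\nabla_A$ is a hypersurface of degree $D$. A program for $\Delta_A$, up to a scalar, can be found in randomized time $(\sigma D)^{O(1)}$, and its terms in time $(\sigma DTh)^{O(1)}$. Moreover, $\operatorname{dc}\Delta_A\le(\sigma D)^{O(\log 2D)}$.*

*Proof.* The point $t$ is a singular zero if and only if $(c_it^{a_i})_i$ lies in the kernel of the matrix with columns $(1,a_i)$. Let $B$ be an integer matrix, of bit size $\sigma^{O(1)}$, whose columns span this kernel. Then $\nabla_A$ is the closed image of the Horn–Kapranov map
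$$(t,u)\longmapsto\bigl((Bu)_i\,t^{-a_i}\bigr)_i .$$
By repeated squaring, this map has a program of length $\sigma^{O(1)}$. Apply Theorem A and Proposition 1.3(3). ∎

To prove Theorem C, we show that an arbitrary program is a specialization of an implicit equation of small degree.

**Lemma 5.2.** *Let $P$ have degree $\delta\ge1$ and a division-free program of length $L$. Then $P$ is obtained, by substituting variables and constants, from each of the following:*

1. *the implicit equation of an embedding as in Theorem C(c), with $r,D\le(L\delta)^{O(1)}$;*
2. *a sparse discriminant, up to sign, with $\sigma,D\le(L\delta)^{O(1)}$.*

*Proof.* Split each node into its homogeneous components of degree at most $\delta$, as in Lemma 1.4, and add up the components of the output. Replace the nodes of degree zero by constants. Write differences using the constant $-1$, and write the sum of a node with itself using the constant $2$. Delete the unused nodes.

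We obtain nodes $1,\dots,s$, with $s\le(L\delta)^{O(1)}$ and output $s$. Each node is a leaf (a variable or a constant), a sum of two distinct earlier nodes, or a product of two earlier nodes. Denote the operands of a node by $a,b$. Define weights by
$$\omega_j=1,\qquad \omega_j=1+\max(\omega_a,\omega_b),\qquad \omega_j=1+\omega_a+\omega_b$$
in these three cases.

Let $d_j\le\delta$ be the degree assigned to node $j$ by the splitting, taking the maximum for the final sums. Then $\omega_j\le2j\max(d_j,1)$, by induction. Indeed, in a product either both degrees are positive and add up to $d_j$, or one factor is a constant leaf and the weight grows by two. Thus $\omega:=\omega_s\le2s\delta$.

(1) In the three cases, set
$$z_j=y_j,\qquad z_j=y_j-y_a-y_b,\qquad z_j=y_j-y_ay_b .$$
The map $y\mapsto z$ is a triangular automorphism, and $y_j$ is a polynomial in $z$ of degree at most $\omega_j$. So $y\mapsto(z,y_s)$ is a closed embedding. Its image has equation $y_s(z)-z_0$, of degree at most $\omega$, where $z_0$ is the last coordinate.

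Set $z_0=0$ and $z_j=0$ at the operations, and give $z_j$ the value of the leaf otherwise. The result is $P$.

(2) Take indeterminate coefficients $\alpha_j,\beta_j,\gamma_j$. In the three cases, set
$$p_j=\alpha_jy_j-\beta_j,\qquad p_j=\alpha_jy_j-\beta_jy_a-\gamma_jy_b,\qquad p_j=\alpha_jy_j-\beta_jy_ay_b .$$
Let $A\subset\{0,1,2\}^{2s}$ be the support of
$$Q=\alpha_0-\beta_0y_s+\sum_{j=1}^s\lambda_jp_j$$
as a polynomial in $(y,\lambda)$. Its monomials are distinct, so $Q$ is the generic polynomial with support $A$, up to signs.

Suppose that $\alpha_1\cdots\alpha_s\ne0$. The equations $\partial Q/\partial\lambda_j=0$ force $y_j=\eta_j$, where $\eta_j$ is a polynomial of degree at most $\omega_j$ in the ratios $\beta_i/\alpha_i$ and $\gamma_i/\alpha_i$. The equation $Q=0$ then reads
$$\alpha_0=\beta_0\eta_s. \tag{6}$$
The equations $\partial Q/\partial y_j=0$ determine $\lambda_s,\dots,\lambda_1$ in turn. If all the coefficients are positive rationals, then all the $y_j$ are positive. So are all the $\lambda_j$, because every node other than the output is used by a later one. Thus a Zariski dense set of solutions of (6) has a singular zero in the torus.

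Since $\nabla_A$ is irreducible, it is the closure of the graph (6). Consequently
$$\Delta_A=\pm\,\mu\cdot(\alpha_0-\beta_0\eta_s),$$
where $\mu$ is the least monomial in $\alpha_1,\dots,\alpha_s$ that clears the denominators. Its degree is at most $s\omega+1$.

Now set $\alpha_0=0$, $\beta_0=-1$, and $\alpha_j=1$ for $j\ge1$. Set $\beta_j=\gamma_j=1$ at the operations, and give $\beta_j$ the value of the leaf otherwise. The result is $\pm P$. ∎

*Proof of Theorem C.* Assume (a). By Theorem A(1) and Lemma 1.4, the homogeneous equation of a parametrized hypersurface has determinantal complexity $(LD)^{O(1)}$. Theorem B(1) then gives (b), and the parametrization in Corollary 5.1 gives (d).

Statement (b) implies (c), because the embeddings in (c) have programs of length $O(r)$.

Substituting variables and constants does not increase determinantal complexity. So (d) and Lemma 5.2(2) give $\operatorname{dc}P\le(L\delta)^{O(1)}$ for every $P$, which is (a). In the same way, (c), Theorem B(1) and Lemma 5.2(1) give (a). ∎

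## 6. Examples

**Example 6.1.** Let $X$ be the graph of a nonzero quadratic form $Q(x)$ in any number of variables. Then $g(sx)=Qs^2$. The monomials $1,s,s^2,z,sz,z^2$ become
$$1,\quad s,\quad s^2,\quad Qs^2,\quad Qs^3,\quad Q^2s^4 .$$
Theorem 2.3 gives $\Delta=\pm Q^3$ and $\det N=\pm Q^3(z-Q)$.

**Example 6.2.** Precompose a parametrization with $(t_1,\dots,t_n)\mapsto(t_1^2,\dots,t_n^2)$. The degree of the map is multiplied by $2^n$. Alternatively, precompose it with the automorphism
$$(t_1,\ t_2-t_1^2,\ \dots,\ t_n-t_{n-1}^2),$$
under which the preimage of a general line has degree $2^{n-1}$. In both cases $D$ is unchanged and $L$ grows by $O(n)$, so the bound of Theorem A changes only polynomially.

**Example 6.3.** For $n\ge3$ and $D\ge2$, the graph of $t_1^D+\dots+t_n^D$ is parametrized on $\mathbb P^n$ with a base locus of positive dimension. Its equation
$$x_0^{D-1}x_{n+1}-x_1^D-\dots-x_n^D$$
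is a sum of $n+1$ products of linear forms. So one can take $w_i=n+1$ for $0<i<D$ in Proposition 3.1. This gives a representation matrix with $O(n^2D^2)$ rows and no extraneous factor.

## 7. Final remarks

The method needs no compactification and no information on the base locus. It returns $H$ itself, rather than a power or a multiple of it, and its cost is polynomial in the dimension.

It also has limitations. The algorithm is randomized and may err with small probability. It is polynomial in $D$, not in $\log D$, and we have not tried to lower the exponents. When $D$ is close to the Bézout number of the parametrization, approximation complexes give smaller matrices than the bound of Theorem B(2).

We do not decide the equivalent statements of Theorem C. By Proposition 1.3(4), allowing extraneous factors or quotients of determinants with affine linear entries would not change them. Hence, unless $\mathrm{VP}=\mathrm{VBP}$, no choice of compactification or of linear complex gives formulas of polynomial size for all parametrized hypersurfaces, or for all sparse discriminants.

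## References

- [AGOS26] R. Andrews, A. Garg, R. Oliveira, É. Schost, *Some algebraic and geometric computations in CH via Chow forms*, arXiv:2611.05289.
- [BC05] L. Busé, M. Chardin, *Implicitizing rational hypersurfaces using approximation complexes*, J. Symbolic Comput. 40 (2005).
- [Ber84] S. Berkowitz, *On computing the determinant in small parallel time using a small number of processors*, Inform. Process. Lett. 18 (1984).
- [BJ03] L. Busé, J.-P. Jouanolou, *On the closed image of a rational map and the implicitization problem*, J. Algebra 265 (2003).
- [Bot11] N. Botbol, *Implicitization of rational maps*, PhD thesis, arXiv:1109.1423.
- [CW26] F. Chen, Y. Wang, *Implicitization of rational hypersurfaces by syzygies with respect to coefficient ideals*, arXiv:2606.01415.
- [GHMMP98] M. Giusti, J. Heintz, J. E. Morais, J. Morgenstern, L. M. Pardo, *Straight-line programs in geometric elimination theory*, J. Pure Appl. Algebra 124 (1998).
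- [GKZ94] I. Gelfand, M. Kapranov, A. Zelevinsky, *Discriminants, resultants, and multidimensional determinants*, Birkhäuser, 1994.
- [IM83] O. Ibarra, S. Moran, *Probabilistic algorithms for deciding equivalence of straight-line programs*, J. ACM 30 (1983).
- [JKSS04] G. Jeronimo, T. Krick, J. Sabia, M. Sombra, *The computational complexity of the Chow form*, Found. Comput. Math. 4 (2004).
- [JS18] G. Jeronimo, J. Sabia, *Sparse resultants and straight-line programs*, J. Symbolic Comput. 87 (2018).
- [Kal85] E. Kaltofen, *Polynomial-time reductions from multivariate to bi- and univariate integral polynomial factorization*, SIAM J. Comput. 14 (1985).
- [Kal89] E. Kaltofen, *Factorization of polynomials given by straight-line programs*, in *Randomness and Computation*, JAI Press, 1989.
- [Kay09] N. Kayal, *The complexity of the annihilating polynomial*, Proc. CCC 2009.
- [KS01] A. Klivans, D. Spielman, *Randomness efficient identity testing of multivariate polynomials*, Proc. STOC 2001.
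- [MV97] M. Mahajan, V. Vinay, *Determinant: combinatorics, algorithms, and complexity*, Chicago J. Theoret. Comput. Sci. (1997).
- [RSWY26] C. Raicu, S. Sam, J. Weyman, F. Yang, *Powers of binary forms and derived Hermite reciprocity*, arXiv:2602.15175.
- [Sch80] J. Schwartz, *Fast probabilistic algorithms for verification of polynomial identities*, J. ACM 27 (1980).
- [ST21] A. Sinhababu, T. Thierauf, *Factorization of polynomials given by arithmetic branching programs*, Comput. Complexity 30 (2021).
- [Str73] V. Strassen, *Vermeidung von Divisionen*, J. Reine Angew. Math. 264 (1973).
- [Val79] L. Valiant, *Completeness classes in algebra*, Proc. STOC 1979.
- [VSBR83] L. Valiant, S. Skyum, S. Berkowitz, C. Rackoff, *Fast parallel computation of polynomials using few processors*, SIAM J. Comput. 12 (1983).
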